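\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Claim Proof]}{\end{proof}}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left|#1\right|}
\DeclareMathOperator{\pot}{f}

\title{Planar Graphs of Girth Five Are Forests\\ up to a Subcubic Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar graph without cycles of length four becomes a forest after deleting the edges of a subgraph of bounded maximum degree. The study of this bound began in 2002, and it is known exactly for every girth at least six. Two basic classes have remained unresolved: for girth five the optimal bound was known to be $3$ or $4$, and for graphs without $4$-cycles it was known to be $4$ or $5$. This leaves the question:
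\begin{center}
\textit{How large a degree is needed to break all cycles in these two classes?}
\end{center}
We prove that in both cases the smaller value is the right one:
\begin{center}
\textit{Three for girth five, and four when only $4$-cycles are excluded.}
\end{center}

It follows that planar graphs of girth five are $2$-choosable with defect $3$ and have game coloring number at most $7$. The proofs use no discharging. They resemble an argument of Laso\'n, Bosek, Gutowski and Przyby{\l}o: each deleted edge is charged to only one of its ends, so that a submodular potential decides which deletions are safe. Both decompositions can be found in polynomial time.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{girth} of a graph is the length of its shortest cycle, and is infinite for a forest. A \emph{$(d,h)$-decomposition} of a graph splits its edges between a $d$-degenerate graph and a graph of maximum degree at most $h$. We are concerned with the case $d=1$. Thus, we want to color every edge \emph{blue} or \emph{red} so that the blue edges form a forest and no vertex meets more than $h$ red edges.

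For planar graphs in general, no value of $h$ is enough. A forest in $K_{2,n}$ has at most $n+1$ of the $2n$ edges, so one of the two vertices of degree $n$ meets at least $(n-1)/2$ red edges. He, Hou, Lih, Shao, Wang and Zhu~\cite{He} discovered that $4$-cycles are the only obstacle: $h=7$ works for planar graphs without $4$-cycles, and $h=4$ works for planar graphs of girth at least five. A series of later papers found the optimal value of $h$ for every girth at least six, and lowered the first of these bounds to $5$. For each of the two original classes, a gap of one was left between the upper and the lower bound. This raises the question:
\begin{center}
\textit{How large a degree is needed to break all cycles in these two classes?}
\end{center}
We close both gaps by proving that:
\begin{center}
\textit{Every planar graph of girth five is a union of a forest and a graph of maximum degree $3$.}

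\smallskip
\textit{Every planar graph without $4$-cycles is a union of a forest and a graph of maximum degree $4$.}
\end{center}

Our argument resembles the recent proof by Laso\'n, Bosek, Gutowski and Przyby{\l}o~\cite{LBGP} that every multigraph of arboricity $k$ has a $(k,k-1)$-decomposition. A red edge uses up capacity at both of its ends, which is what makes such problems hard. In~\cite{LBGP}, a red edge is recorded at no more than one end, because an unrecorded end is already known to be able to afford it. The recorded charges enter a submodular potential, and edges are colored red one at a time, avoiding the \emph{dangerous} sets on which the potential is as small as allowed.

In our argument, the end that is not charged is selected in advance, by an orientation of the graph: each vertex sets aside capacity for all the edges that leave it, and a red edge is charged only to its head. The main task is then to find a good orientation, and this is where planarity is used.

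\subsection{Results}

The following theorem lists all the values of $h$ that work for each of the two classes.

\begin{theorem}\label{thm:super}
Let $h\ge0$ be an integer.
\begin{enumerate}
\item All planar graphs of girth at least five admit a $(1,h)$-decomposition if and only if $h\ge3$.
\item All planar graphs without $4$-cycles admit a $(1,h)$-decomposition if and only if $h\ge4$.
\end{enumerate}
\end{theorem}

The necessity of both conditions was known~\cite{MORZ,BIKS}, and we verify it on two examples below. The new part is the sufficiency, which we split into two statements. They are proved in Sections~\ref{sec:five} and~\ref{sec:four}.

\begin{restatable}{theorem}{thmfive}\label{thm:five}
Every planar graph of girth at least five admits a $(1,3)$-decomposition.
\end{restatable}

\begin{restatable}{theorem}{thmfour}\label{thm:four}
Every planar graph without $4$-cycles admits a $(1,4)$-decomposition.
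\end{restatable}

Both proofs rest on a criterion that holds for arbitrary graphs and is proved in Section~\ref{sec:orientation}. For a set $X$ of vertices in an oriented graph, let $Y(X)$ be the set of vertices outside $X$ that have an out-neighbor in $X$. The symbol $\deg$ always refers to the degree in the underlying undirected graph.

\begin{restatable}{lemma}{lemmain}\label{lem:main}
Let $h\ge0$ be an integer. If a graph $G$ has an orientation in which
\[
  \sum_{v\in X}\deg(v)-\norm{Y(X)}<(h+1)\norm{X}
\]
for every non-empty set $X$ of vertices, then $G$ admits a $(1,h)$-decomposition.
\end{restatable}

In Section~\ref{sec:algorithm} we check that the whole construction is efficient.

\begin{restatable}{lemma}{lemalgorithm}\label{lem:algorithm}
The decompositions in Theorems~\ref{thm:five} and~\ref{thm:four} can be found in polynomial time.
\end{restatable}

We now give the two examples that, together with Theorems~\ref{thm:five} and~\ref{thm:four}, prove Theorem~\ref{thm:super}. Let $P$ be the dodecahedron. It has girth five, $20$ vertices, $30$ edges and $12$ pentagonal faces.

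\begin{example}\label{exm:five}
Place a new vertex, called a center, in each face of $P$, and join it to each of the five vertices of that face by a path of length two. The resulting planar graph $G_1$ has girth five and has no $(1,2)$-decomposition.
\end{example}

A cycle that is not contained in $P$ uses two of the paths at some center and at least one further edge, so the girth is five. Let $Z$ consist of the vertices of $P$ and the centers, so that $\norm{Z}=32$. Since $G_1$ has $92$ vertices and $150$ edges, any coloring with a blue forest has at least $59$ red edges. At least $30-19=11$ of them lie in $P$. Every edge has an end in $Z$, and every edge of $P$ has two. Hence the red degrees of the vertices in $Z$ add up to at least $70>2\cdot32$.

\begin{example}\label{exm:four}
For each edge $uv$ of $P$, add to $G_1$ a new vertex adjacent to $u$ and $v$. The resulting planar graph $G_2$ has no $4$-cycle and has no $(1,3)$-decomposition.
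\end{example}

The new vertex is the only common neighbor of $u$ and $v$, so it lies on no $4$-cycle. The graph $G_2$ has $122$ vertices and $210$ edges, which forces at least $89$ red edges. As before, the red degrees in $Z$ add up to at least $89+11=100>3\cdot32$.

\subsection{Related Work}

Besides the two bounds quoted above, He et al.~\cite{He} obtained $(1,2)$-decompositions of planar graphs of girth at least $7$, and $(1,1)$-decompositions for girth at least $11$. The last number was lowered to $10$ by Bassa et al.~\cite{Bassa}, and to $9$ by Borodin, Kostochka, Sheikh and Yu~\cite{BKSY9}. It was lowered to $8$ by Wang and Zhang~\cite{WZ} and by Montassier, Ossona de Mendez, Raspaud and Zhu~\cite{MORZ}. The latter authors also show that girth $6$ suffices for a $(1,2)$-decomposition, a result obtained by Kleitman as well. They construct planar graphs of girth $7$ with no $(1,1)$-decomposition, and of girth $5$ with no $(1,2)$-decomposition. To our knowledge, girth five was the only undecided case. With Theorem~\ref{thm:five}, the least $h$ that works for all planar graphs of girth at least $g$ is now known for every $g$:
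\begin{center}
\begin{tabular}{c|cccc}
$g$ & $3,4$ & $5$ & $6,7$ & $\ge8$\\ \hline
least $h$ & none & $\mathbf{3}$ & $2$ & $1$
\end{tabular}
\end{center}

For planar graphs without $4$-cycles, the bound $7$ of~\cite{He} was improved to $6$ by Borodin, Kostochka, Sheikh and Yu~\cite{BKSYM}. Borodin, Ivanova, Kostochka and Sheikh~\cite{BIKS} then reached $5$ and showed that $3$ is not enough. We know of no later improvement.

The optimal values for $g\ge6$ depend on edge density alone. A graph of fractional arboricity at most $1+\frac{h}{h+2}$ has a $(1,h)$-decomposition, and this threshold is sharp. This follows from the Nine Dragon Tree Theorem, conjectured in~\cite{MORZ} and proved by Jiang and Yang~\cite{JY}; see also~\cite{KKWWZ}. Our results do not follow in this way. The threshold for $h=3$ is $8/5$, whereas planar graphs of girth five have fractional arboricity arbitrarily close to $5/3$. Planar graphs without $4$-cycles can have fractional arboricity greater than $2$, which exceeds the threshold for every $h$.

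Two of our ingredients are classical. Lemma~\ref{lem:main} can be deduced from Rado's theorem on independent transversals~\cite{Rado} and is close to a theorem of Lov\'asz~\cite{Lovasz}. We prove it directly, in the language of~\cite{LBGP}. Sharing the weight of each edge between its ends goes back to Hakimi~\cite{Hakimi}, and the weights used in Section~\ref{sec:five} are those behind the Schnyder decompositions of Bernardi and Fusy~\cite{BF}. What we add is the use of such weights to decide which end of an edge is charged, and the estimates that verify the hypothesis of Lemma~\ref{lem:main}.

\subsection{Applications}

A graph is \emph{$2$-choosable with defect $h$} if, for all lists of two colors at the vertices, there is a coloring from the lists in which each vertex has at most $h$ neighbors of its own color. Given a $(1,h)$-decomposition, we can color the blue forest properly from the lists. Then only red edges can be monochromatic.

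\begin{corollary}\label{cor:defect}
Planar graphs of girth at least five are $2$-choosable with defect $3$. Planar graphs without $4$-cycles are $2$-choosable with defect $4$.
\end{corollary}

\v{S}krekovski~\cite{Skrekovski} studied the least girth $g_h$ that makes a planar graph $2$-choosable with defect $h$. He proved that $g_h=5$ for $h\ge4$ and that $5\le g_3\le6$. Corollary~\ref{cor:defect} gives $g_3=5$. For girth five, the general bounds in terms of the maximum average degree~\cite{HS,HW} give defect $4$, and so does the recent partition theorem of Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP}. Even without lists, the corollary improves the theorem of Choi, Yu and Zhang~\cite{CYZ} that these graphs have a $2$-coloring with defect $3$ in one color and $4$ in the other.

The original motivation in~\cite{He} was the game coloring number. This parameter is at most $4$ for forests~\cite{FKKT}, and adding the edges of a graph of maximum degree $h$ raises it by at most $h$~\cite{Zhu}. We obtain the following improvement of the bounds $8$ and $9$ from~\cite{He} and~\cite{BIKS}.

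\begin{corollary}
The game coloring number is at most $7$ for planar graphs of girth at least five, and at most $8$ for planar graphs without $4$-cycles.
\end{corollary}

\section{Decompositions from orientations}\label{sec:orientation}

In this section we prove Lemma~\ref{lem:main}. Fix an integer $h\ge0$ and an oriented graph $G=(V,E)$. We start with all edges uncolored and color them red one by one. The edges that survive become blue.

A vertex $v$ is prepared to see all its outgoing edges turn red. To end with red degree at most $h$, it is enough for $v$ to keep
\[
  q(v)=\max\set{0,\deg(v)-h}
\]
of its incoming edges uncolored. We call $q(v)$ the \emph{quota} of $v$, and write $q(X)=\sum_{v\in X}q(v)$. Quotas are computed in $G$ and never change.

An \emph{object} is a set $F\subseteq E$, thought of as the set of uncolored edges. For $X\subseteq V$, let $N_F[X]$ consist of $X$ and the tails of all edges of $F$ whose head is in $X$. The \emph{potential} of $X$ is
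\[
  \pot_F(X)=\norm{N_F[X]}-q(X).
\]
The object $F$ is \emph{positive} if $\pot_F(X)\ge1$ for every non-empty $X\subseteq V$. A non-empty set $X$ is \emph{dangerous} if $\pot_F(X)=1$.

We have $N_F[X_1\cup X_2]=N_F[X_1]\cup N_F[X_2]$ and $N_F[X_1\cap X_2]\subseteq N_F[X_1]\cap N_F[X_2]$. Therefore
\[
  \pot_F(X_1\cup X_2)+\pot_F(X_1\cap X_2)\le\pot_F(X_1)+\pot_F(X_2).
\]
If $F$ is positive and $X_1,X_2$ are dangerous sets with a common vertex, then the right side is $2$ and both terms on the left are at least $1$. This gives the following.

\begin{observation}\label{obs:dangerous}
In a positive object, the intersection of dangerous sets with a common vertex is dangerous.
\end{observation}

An edge $e$ of a positive object $F$ is \emph{safe} if $F\setminus\set{e}$ is positive. Our only reduction colors a safe edge red and removes it from the object. The next lemma shows that it is available whenever some vertex is above its quota.

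\begin{lemma}\label{lem:safe}
Let $F$ be a positive object. If more than $q(v)$ edges of $F$ enter a vertex $v$, then one of them is safe.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_k$ be the tails of these edges, so that $k\ge q(v)+1$. They are distinct, as $G$ is simple. Removing the edge $u_iv$ lowers the potential of a set by at most one. It does so only when the set contains $v$, does not contain $u_i$, and contains no other out-neighbor of $u_i$ in $F$.

Suppose that none of the $k$ edges is safe. Then for every $i$ there is a dangerous set $X_i$ with these three properties. By Observation~\ref{obs:dangerous}, the set $X=X_1\cap\dots\cap X_k$ is dangerous, and it contains $v$. Since $\pot_F(\set{v})=k+1-q(v)\ge2$, the set $X'=X\setminus\set{v}$ is non-empty. Each $u_i$ belongs to $N_F[X]$ but not to $N_F[X']$. Hence
\[
  \pot_F(X')\le\pot_F(X)-k+q(v)\le0,
\]
which contradicts the positivity of $F$.
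\end{proof}

We can now derive the criterion, which we restate.

\lemmain*
\begin{proof}
We first check that the object $E$ is positive. Let $X$ be non-empty, and let $X^+=\set{v\in X:q(v)>0}$. If $X^+$ is empty, then $\pot_E(X)\ge\norm{X}\ge1$. Otherwise, the hypothesis applied to $X^+$ gives
\[
  \norm{N_E[X]}\ge\norm{N_E[X^+]}=\norm{X^+}+\norm{Y(X^+)}
  >\sum_{v\in X^+}(\deg(v)-h)=q(X).
\]

Starting from $E$, remove safe edges for as long as possible, and let $F$ be the final positive object. By Lemma~\ref{lem:safe}, at most $q(v)$ edges of $F$ enter each vertex $v$. As $\pot_F(\set{v})\ge1$, exactly $q(v)$ do. Color $F$ blue and $E\setminus F$ red. Every vertex $v$ then has red degree at most $\deg(v)-q(v)\le h$.

Finally, let $K$ be the vertex set of a connected component of the blue graph. We have $N_F[K]=K$, and the component has exactly $q(K)$ edges. Positivity gives $q(K)\le\norm{K}-1$, so the component is a tree.
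\end{proof}

\section{Decomposition of type $(1,3)$}\label{sec:five}

The proof of Theorem~\ref{thm:five} applies Euler's formula twice. The first application, to the graph itself, produces an orientation. The second, to a topological minor, supplies an estimate that the orientation alone does not give.

\begin{lemma}\label{lem:units}
Let $G$ be a planar graph of girth at least five. Each edge can hand out three indivisible units to its ends in such a way that every vertex receives at most five units in total.
\end{lemma}
\begin{proof}
By Euler's formula, a planar graph of girth at least five with $n$ vertices has at most $\frac53n$ edges. So every set $S$ of edges of $G$ is incident with at least $\frac35\norm{S}$ vertices. Form a bipartite graph with three copies of each edge on one side and five copies of each vertex on the other, with adjacency given by incidence in $G$. By Hall's theorem, it has a matching that covers all copies of edges. This matching is the required assignment.
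\end{proof}

\thmfive*
\begin{proof}
Let $G$ be such a graph, and fix an assignment given by Lemma~\ref{lem:units}. Exactly one end of each edge receives at least two of its units. Orient the edge away from this end. No vertex holds six units, so every out-degree is at most two.

We verify the hypothesis of Lemma~\ref{lem:main} for $h=3$. Fix a non-empty set $X$ of vertices, and let
\begin{itemize}
\item $a$ be the number of edges with tail in $X$,
\item $e$ be the number of edges with both ends in $X$,
\item $Y_i$, for $i=1,2$, be the set of vertices outside $X$ with exactly $i$ out-neighbors in $X$.
\end{itemize}
Then $Y(X)$ is the disjoint union of $Y_1$ and $Y_2$, and the number of edges with head in $X$ is $e+\norm{Y_1}+2\norm{Y_2}$. Consequently,
\begin{equation}\label{eq:count}
  \sum_{v\in X}\deg(v)-\norm{Y(X)}=a+e+\norm{Y_2}.
\end{equation}

\begin{claim}\label{clm:units}
We have $2a+e+\norm{Y_2}\le5\norm{X}$.
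\end{claim}
\begin{claimproof}
We count the units held by the vertices of $X$, of which there are at most $5\norm{X}$. Each of the $e$ edges inside $X$ contributes three. Each of the $a-e$ edges leaving $X$ contributes at least two. The two outgoing edges of a vertex $y\in Y_2$ carry six units, and $y$ holds at most five, so together they contribute at least one. No edge has been counted twice. Thus $3e+2(a-e)+\norm{Y_2}\le5\norm{X}$.
\end{claimproof}

\begin{claim}\label{clm:planar}
We have $e+\norm{Y_2}<3\norm{X}$.
\end{claim}
\begin{claimproof}
Take $G[X]$ and, for every $y\in Y_2$, add an edge between the two out-neighbors of $y$. The result $H$ has a subdivision contained in $G$, so it is planar. It has no loops. It has no parallel edges either, since they would correspond to a cycle of length three or four in $G$. So $H$ is a non-empty simple planar graph with $\norm{X}$ vertices and $e+\norm{Y_2}$ edges, and the bound follows.
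\end{claimproof}

Adding the two inequalities and dividing by two, we get $a+e+\norm{Y_2}<4\norm{X}$. By~\eqref{eq:count}, Lemma~\ref{lem:main} applies with $h=3$.
\end{proof}

\section{Decomposition of type $(1,4)$}\label{sec:four}

We turn to Theorem~\ref{thm:four}. The graph may now have more than twice as many edges as vertices, but the excess is caused by triangles. We therefore treat each triangle as a single item, which hands out seven units rather than nine. Let $t(H)$ denote the number of triangles in a graph $H$.

\begin{lemma}\label{lem:euler}
Every non-empty planar graph $H$ without $4$-cycles satisfies
\[
  3\norm{E(H)}-2t(H)\le5\norm{V(H)}-1.
\]
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. Let it have $n$ vertices and $m$ edges. For $n=1,2,3$, the left side is at most $0,3,7$, respectively. Let $n\ge4$, and fix a plane drawing with $f$ faces. Every facial walk has length at least three. A facial walk of length four that is not a cycle occurs only when $H$ is the path on three vertices, so no face has length four. A face of length three is bounded by a triangle, and since $n\ge4$, no triangle bounds two faces. Hence $2m\ge5f-2t(H)$. Substituting $f=m-n+2$ gives $3m-2t(H)\le5n-10$.
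\end{proof}

Fix a planar graph $G=(V,E)$ without $4$-cycles, and let $n=\norm{V}\ge1$. Two triangles with a common edge would create a $4$-cycle, so the triangles of $G$ are edge-disjoint. A \emph{piece} is a triangle, or an edge that lies in no triangle. The pieces partition $E$, and we identify each piece with its vertex set. Put $w(B)=3$ if the piece $B$ is an edge, and $w(B)=7$ if it is a triangle.

\begin{lemma}\label{lem:weights}
There are real numbers $\varphi_B(v)\in[0,4]$, defined for all pieces $B$ and all $v\in B$, such that
\[
  \sum_{v\in B}\varphi_B(v)=w(B)\quad\text{for every piece $B$,}
  \qquad
  \sum_{B\ni v}\varphi_B(v)<5\quad\text{for every vertex $v$.}
\]
\end{lemma}
\begin{proof}
Build a network with a source, a sink, and one node for each piece and each vertex. There is an arc of capacity $w(B)$ from the source to each piece $B$, an arc of capacity $4$ from $B$ to each of its vertices, and an arc of capacity $5-\frac1n$ from each vertex to the sink. It suffices to find a flow of value $\sum_Bw(B)$.

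Consider a cut, and let $U\subseteq V$ be the set of vertices on its source side. The capacity of the cut is at least
\[
  \Big(5-\frac1n\Big)\norm{U}+\sum_B\min\set{w(B),4\norm{B\setminus U}}.
\]
By the max-flow min-cut theorem, it is enough to show that
\begin{equation}\label{eq:cut}
  \sum_B\max\set{0,\,w(B)-4\norm{B\setminus U}}\le\Big(5-\frac1n\Big)\norm{U}.
\end{equation}
A triangle contained in $U$ contributes $7$ to the left side. A piece with exactly two vertices in $U$ contributes $3$, and every other piece contributes $0$. So the left side equals $3\norm{E(G[U])}-2t(G[U])$. For $U=\emptyset$ both sides of~\eqref{eq:cut} vanish. Otherwise~\eqref{eq:cut} follows from Lemma~\ref{lem:euler}, as $\norm{U}\le n$.
\end{proof}

\thmfour*
\begin{proof}
Fix numbers $\varphi_B(v)$ given by Lemma~\ref{lem:weights}. In each piece $B$, list the vertices by non-increasing value of $\varphi_B$, breaking ties arbitrarily. Orient every edge of $B$ from its earlier end to its later end.

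For $0\le x\le4$, define
\[
  \psi(x)=\min\set{1,\max\set{0,x-2}}.
\]
This function is non-negative and satisfies
\begin{equation}\label{eq:psi}
  \psi(x)\ge x-3\ \text{ for all $x$},\qquad
  \psi(x)\ge x-2\ \text{ for $x\le3$},\qquad
  \psi(x)=1\ \text{ for $x\ge3$}.
\end{equation}

\begin{claim}\label{clm:vertex}
Every vertex $y$ satisfies $\sum_{B\ni y}\psi(\varphi_B(y))\le1$.
\end{claim}
\begin{claimproof}
Only the pieces with $\varphi_B(y)>2$ contribute, and there are at most two of them. A single piece contributes at most $1$. Two pieces $B,B'$ contribute at most $\varphi_B(y)+\varphi_{B'}(y)-4<1$.
\end{claimproof}

Now fix a non-empty set $X\subseteq V$, and put $Y=Y(X)$. Every vertex of a piece $B$ is incident with $\norm{B}-1$ edges of $B$.

\begin{claim}\label{clm:piece}
Every piece $B$ satisfies
\[
  (\norm{B}-1)\norm{B\cap X}\le\sum_{v\in B\cap X}\varphi_B(v)+\sum_{y\in B\cap Y}\psi(\varphi_B(y)).
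\]
\end{claim}
\begin{claimproof}
Denote the right side by $R$. Let $u_1,\dots,u_{\norm{B}}$ be the list of vertices of $B$, and put $x_i=\varphi_B(u_i)$. If $u_i\notin X$ and $u_j\in X$ for some $i<j$, then $u_i\in Y$. We use this fact and~\eqref{eq:psi} throughout. The case $B\cap X=\emptyset$ is trivial.

Suppose that $B$ is an edge. Then $x_1\ge x_2$ and $x_1+x_2=3$, and we need $R\ge\norm{B\cap X}$.
\begin{itemize}
\item If $B\cap X=\set{u_1}$, then $R\ge x_1\ge\frac32$.
\item If $B\cap X=\set{u_2}$, then $R\ge x_2+\psi(x_1)\ge x_2+x_1-2=1$.
\item If $B\subseteq X$, then $R=3$.
\end{itemize}

Suppose that $B$ is a triangle. Then $4\ge x_1\ge x_2\ge x_3$ and $x_1+x_2+x_3=7$, and we need $R\ge2\norm{B\cap X}$.
\begin{itemize}
\item If $B\cap X=\set{u_1}$, then $R\ge x_1\ge\frac73$.
\item If $B\cap X=\set{u_2}$, then $R\ge x_2+\psi(x_1)$, where $x_2\ge\frac12(7-x_1)$. This gives $R>2$ when $x_1<3$, and $R\ge\frac32+1$ when $x_1\ge3$.
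\item If $B\cap X=\set{u_3}$, then $R\ge x_3+\psi(x_1)+\psi(x_2)$. When $x_2\ge3$, both values of $\psi$ equal $1$, so $R\ge2$. When $x_2<3$, we get $R\ge x_3+(x_1-3)+(x_2-2)=2$.
\item If $B\cap X=\set{u_1,u_2}$, then $R\ge x_1+x_2\ge\frac{14}{3}$.
\item If $B\setminus X=\set{u_i}$ with $i\in\set{1,2}$, then $R\ge7-x_i+\psi(x_i)\ge4$.
\item If $B\subseteq X$, then $R=7$.
\end{itemize}
This covers all cases.
\end{claimproof}

We sum Claim~\ref{clm:piece} over all pieces, and then apply Lemma~\ref{lem:weights} and Claim~\ref{clm:vertex}:
\[
  \sum_{v\in X}\deg(v)
  \le\sum_{v\in X}\sum_{B\ni v}\varphi_B(v)+\sum_{y\in Y}\sum_{B\ni y}\psi(\varphi_B(y))
  <5\norm{X}+\norm{Y}.
\]
Thus Lemma~\ref{lem:main} applies with $h=4$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

Deciding whether an arbitrary multigraph has a $(1,h)$-decomposition is NP-complete for every $h\ge1$~\cite{LBGP}. Once the charges are made one-sided, however, the search becomes an instance of matroid intersection.

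\lemalgorithm*
\begin{proof}
The assignment in Lemma~\ref{lem:units} is a bipartite matching. The numbers in Lemma~\ref{lem:weights} form a maximum flow in a network whose capacities become integers after multiplying by $n$. So in both cases the orientation can be computed in polynomial time.

Consider two matroids on $E$. The first is the graphic matroid of $G$. In the second, a set is independent if at most $q(v)$ of its edges enter each vertex $v$. The proof of Lemma~\ref{lem:main} shows that they have a common independent set of size $q(V)$. Edmonds' matroid intersection algorithm~\cite{Edmonds} finds such a set in polynomial time. This set is a forest with exactly $q(v)$ edges entering each vertex $v$, so its complement has maximum degree at most $h$.
\end{proof}

We end with two problems that our method leaves open. First, we do not know whether the red graph in Theorem~\ref{thm:five} can always be taken to be a forest. Second, Cho, Choi, Kim, Park, Shan and Zhu~\cite{Cho} showed that the least $h$ for which all planar graphs have a $(2,h)$-decomposition is $4$, $5$ or $6$. Lemma~\ref{lem:main} does not extend directly to that setting, since $2$-degeneracy, unlike acyclicity, is not expressed by an edge count.

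\section*{Use of AI}
This paper, including its proofs, was produced by an AI system.

\end{document}
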